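\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,dsfont}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\id}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cad}{c\`adl\`ag}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Dudley--Fernique Theorem for MMA Processes]
{A Dudley--Fernique Theorem for L\'evy-Driven Multivariate Mixed Moving Average Processes}
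\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a mixed moving average (MMA) process $X_t=\int\int f(A,t-s)\Lambda(dA,ds)$ to have \cad\ or continuous sample paths, with no restriction on the kernel or the L\'evy basis. The kernel must be \cad\ with a controlled envelope, an entropy integral must converge, and an explicit nonnegative shot noise must be bounded. The third condition cannot be dropped, even for stable moving averages. It follows from the other two for multivariate supOU processes with bounded kernel, so the entropy integral alone decides whether these are \cad\ and, for regularly varying noise, functionally regularly varying. We also find, for every L\'evy process, the exact amount of oscillation of the kernel that still guarantees \cad\ paths.
\end{abstract}
\subjclass[2020]{Primary: 60G17; 60G10; 60G51; 60G70}
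\keywords{\cad\ sample paths, Dudley--Fernique theorem, functional regular variation, L\'evy basis, mixed moving average process, supOU process}
\maketitle

\section{Introduction}

In applications of heavy-tailed models, the quantities of interest often depend on a whole stretch of the trajectory. The largest loss over a trading period is a typical example. Regular variation in the space $\D$ of \cad\ functions, introduced in \cite{HL}, is designed for such functionals. It can only be used once the process is known to have its paths in $\D$.

A large supply of stationary models is provided by the mixed moving average (MMA) processes
\[X_t=\int_S\int_\R f(A,t-s)\,\Lambda(dA,ds),\]
where $\Lambda$ is a L\'evy basis. They go back to \cite{SRMC} and include L\'evy-driven moving averages, trawl processes and superpositions of Ornstein--Uhlenbeck (supOU) processes (cf.\ \cite{BN} and \cite{BNS}). Moser and Stelzer \cite{MS} proved functional regular variation of MMA processes under the hypothesis that the paths are \cad. They gave conditions for this hypothesis when the noise has finite variation, and they pointed to infinite variation as the difficult case.

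For stationary Gaussian processes, path regularity is settled by the theorem of Dudley and Fernique: the paths are continuous if and only if an entropy integral converges. The theorem was extended to harmonizable stable processes in \cite{MP}, and later to harmonizable infinitely divisible processes (see \cite{T}). For moving averages the picture has been incomplete. The kernel must be as regular as the paths (cf.\ \cite{R}), but for symmetric noise of infinite variation a continuous kernel can produce unbounded paths (cf.\ \cite{KMR}). Sufficient conditions can be found in \cite{MR}, \cite{BR} and, most recently, \cite{GKS}. A stable version of the Dudley--Fernique theorem was conjectured in \cite{No}. On an arbitrary index set, Bednorz and Martynek \cite{BM} showed that a bounded symmetric infinitely divisible process is the sum of a part controlled by generic chaining and a part without cancellations. This is the result closest to ours. It asserts that a suitable decomposition exists, but it does not identify the decomposition and does not address \cad\ paths.

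In this paper we characterize the MMA processes with \cad\ paths, and more generally the stationary infinitely divisible processes generated by a flow that have such paths. Three conditions are needed. The first concerns the effect of a single jump. The second is the entropy condition
\[\int_1^\infty \log\Big(1\Big/\int_0^1e^{-\psi(u,h)}\,dh\Big)\frac{du}{u^2}<\infty,\]
where $\psi(u,h)$ is the truncated second moment of the characteristics of $u(X_h-X_0)$. The third is the boundedness of one nonnegative shot noise with finite mean, whose kernel is given by a formula. We show that the first two conditions do not suffice, already for $\alpha$-stable moving averages with $1\le\alpha<2$.

The third condition is not an integral test, but it involves no cancellations and can be estimated directly. This leads to deterministic criteria in the cases of main interest. For every L\'evy process we obtain a sharp integral test on the oscillation of the kernel. For multivariate supOU processes with bounded kernel, the entropy condition alone is necessary and sufficient, and it can fail. This determines exactly which of the supOU processes in \cite{MS} are regularly varying in $\D$.

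Section \ref{sec:prelim} fixes the setting and lists the results that we quote. The characterization is stated and proved in Section \ref{sec:main}. Section \ref{sec:explicit} contains the deterministic criteria and the counterexample. SupOU processes are treated in Section \ref{sec:supOU}, and their extremes in Section \ref{sec:rv}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm and the induced norm on the set $M_{n,d}$ of $n\times d$ matrices. The $d\times d$ matrices whose eigenvalues have negative real parts form the set $M_d^-$. Lebesgue measure is $\Leb$, and $\Delta_hF(s)=F(s+h)-F(s)$. The letters $c,C$ denote positive finite constants that may change from line to line. We put $T=\Q\cap[0,1]$ and call a process \emph{bounded} if the supremum of its norm over $T$ is a.s.\ finite.

The function $\chi(y)=1\wedge\|y\|^2$ has a subadditive square root and satisfies
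\begin{equation}\label{eq:chi}
\chi(uy)\le(1\vee u^2)\chi(y),\qquad \sum_{j\ge0}2^{-j}\chi(2^jy)\le4\|y\|.
\end{equation}
For a measurable function $\varphi(u,h)\in[0,\infty]$ that is nondecreasing in $u$, set
\[H_\varphi(u)=-\log\int_0^1e^{-\varphi(u,h)}\,dh,\qquad I(\varphi)=\int_1^\infty H_\varphi(u)\,\frac{du}{u^2}.\]
Then $I(\varphi)<\infty$ if and only if $\sum_{j\ge0}2^{-j}H_\varphi(2^j)<\infty$. Jensen's inequality gives $H_{C\varphi}\le CH_\varphi$ for $C\ge1$.

\subsection{Multivariate Mixed Moving Average Processes}

Let $\pi$ be a $\sigma$-finite measure on a standard Borel space $S$. Let $\Lambda$ be an $\R^d$-valued L\'evy basis on $S\times\R$ with generating quadruple $(\gamma,\Sigma,\nu,\pi)$. This means that $\Lambda$ is independently scattered and that $\Lambda(B)$ has characteristic triplet $(\pi\times\Leb)(B)\cdot(\gamma,\Sigma,\nu)$. If $f:S\times\R\to M_{n,d}$ is $\Lambda$-integrable in the sense of \cite{RR}, then
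\begin{equation}\label{eq:mma}
X_t=\int_S\int_\R f(A,t-s)\,\Lambda(dA,ds),\qquad t\in\R,
\end{equation}
is an \emph{MMA process}. Its finite-dimensional distributions are those of
\begin{equation}\label{eq:gen}
X_t=\gamma'+W_t+\int_E g(t,z)\big(N(dz)-\id_{\{\|g(t,z)\|\le1\}}m(dz)\big),\qquad g(t,z)=g_0(\theta_tz).
\end{equation}
Here $\gamma'\in\R^n$, $W$ is the Gaussian part, and $N$ is an independent Poisson random measure on $E=S\times\R\times\R^d$ with intensity $m=\pi\times\Leb\times\nu$. Moreover, $\theta_t(A,s,x)=(A,s-t,x)$ and $g(t,(A,s,x))=f(A,t-s)x$.

Our main theorem holds for every process of the form \eqref{eq:gen}. Thus $(E,m)$ may be any standard $\sigma$-finite measure space, $(\theta_t)$ any measurable $m$-preserving flow, $g_0:E\to\R^n$ any measurable function with $\int\chi(g_0)\,dm<\infty$, and $W$ any centered, stationary, $L^2$-continuous Gaussian process. Define
\[\psi(u,h)=u^2\,\E\|W_h-W_0\|^2+\int_E\chi\big(u(g(h,z)-g(0,z))\big)\,m(dz).\]
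For an MMA process, with $\Delta_hf=f(A,s+h)-f(A,s)$, this is
\begin{equation}\label{eq:psimma}
\psi(u,h)=\int_S\int_\R\Big(u^2\tr\big(\Delta_hf\,\Sigma\,(\Delta_hf)^T\big)+\int_{\R^d}\chi(u\,\Delta_hf\,x)\,\nu(dx)\Big)ds\,\pi(dA).
\end{equation}
The function $\psi(u,\cdot)^{1/2}$ is even and subadditive. The flow acts strongly continuously on $L^2(m)$, and $m(\|g_0\|>R)\to0$ as $R\to\infty$. Hence $\psi(u,\cdot)$ is continuous and $X$ is continuous in probability.

We write $N=\sum_i\delta_{z_i}$, take independent symmetric signs $(\eps_i)$ that are independent of everything else, and put
\[Z_t=\sum_i\eps_i\,g(t,z_i).\]
The series converges a.s.\ for each $t$, because $\sum_i\|g(t,z_i)\|^2<\infty$ a.s.

\subsection{Suprema of Random Series}

We use two deep results, the Bernoulli theorem and the majorizing measure theorem. In both, $F$ is a finite set and $C$ is universal.

\begin{theorem}[\cite{BL}, Theorem 1.1]\label{thm:BL}
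Let $x(t)\in\ell^2$ for $t\in F$, and let $b=\E\max_t\sum_i\eps_ix_i(t)$. Then $x(t)=y(t)+v(t)$, where $\sum_i|v_i(t)|\le Cb$ for all $t$ and $\E\max_t\sum_iG_iy_i(t)\le Cb$ for independent standard normal variables $G_i$.
\end{theorem}

\begin{theorem}[\cite{T}, Theorem 2.10.1]\label{thm:MM}
Let $(G_t)_{t\in F}$ be a centered Gaussian process, and give $F$ the pseudometric $(\E(G_s-G_t)^2)^{1/2}$. There are successively finer partitions $\mathcal A_k$ of $F$, $k\ge0$, with at most $2^{2^k}$ cells, such that the cells $A_k(t)\in\mathcal A_k$ containing $t$ satisfy
\[\sum_{k\ge0}2^{k/2}\diam A_k(t)\le C\,\E\max_{s\in F}G_s\qquad\text{for all }t\in F.\]
\end{theorem}

We also need three simpler facts.

\begin{lemma}\label{lem:tools}
Let $k:T\times E\to\R$ be bounded and measurable.
\begin{enumerate}
\item[(i)] If $\sum_i\eps_ik(t,z_i)$ defines a bounded process, then the supremum of its absolute value has finite mean. The same holds for $\sum_i|k(t,z_i)|$.
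\item[(ii)] If $m$ is finite, then
\[\E\sup_{t\in T}\sum_i|k(t,z_i)|\le\sup_{t\in T}\int|k(t,z)|\,m(dz)+2\,\E\sup_{t\in T}\Big|\sum_i\eps_ik(t,z_i)\Big|.\]
\item[(iii)] Let $x_i$ be \cad\ functions on $[0,1]$. If $\sum_i\eps_ix_i(t)$ converges a.s.\ for $t\in T$ to the values of a \cad\ process, then $\sup_t\|x_i(t)\|\to0$.
\end{enumerate}
\end{lemma}

Part (i) is contained in \cite{BS}, Lemma 2.1, and (iii) is \cite{BR}, Lemma 2.3. Part (ii) is the inequality of Gin\'e and Zinn \cite{GZ}. It follows by symmetrization and the contraction principle for $x\mapsto|x|$ (cf.\ \cite{LT}, Theorem 4.12 and its proof).

\section{Sample Path Behavior}\label{sec:main}

To state the criterion, we average the increments of the kernel over lags at which the process typically moves by about $2^{-j}$.

\begin{definition}[Admissible Densities]
Probability densities $(p_j)_{j\ge0}$ on $[0,1]$ are \emph{admissible} if $\sum_j2^{-j}K_j<\infty$, where
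\[K_j=1+\log\|p_j\|_\infty+\int_0^1\psi(2^j,h)\,p_j(h)\,dh.\]
\end{definition}

If $\varphi\ge\psi$ and $I(\varphi)<\infty$, then the densities
\begin{equation}\label{eq:gibbs}
p_j(h)=\exp\big(H_\varphi(2^j)-\varphi(2^j,h)\big)
\end{equation}
are admissible. Indeed, $\log p_j\le H_\varphi(2^j)$, and $\int p_j\log p_j\ge0$ gives
\begin{equation}\label{eq:energy}
\int_0^1\varphi(2^j,h)\,p_j(h)\,dh\le H_\varphi(2^j).
\end{equation}
The canonical choice is $\varphi=\psi$. Given admissible densities, define
\begin{equation}\label{eq:Y}
r(t,z)=\sum_{j\ge0}2^{-j}\int_0^1\chi\big(2^j(g(t+h,z)-g(t,z))\big)\,p_j(h)\,dh,\qquad Y_t=\sum_ir(t,z_i).
\end{equation}
Then $0\le r\le2$, and $Y$ is a stationary shot noise with $\E Y_t\le\sum_j2^{-j}K_j<\infty$.

\begin{theorem}\label{thm:main}
Let $X$ be an MMA process, or any process of the form \eqref{eq:gen}. Then $X$ has a \cad\ version if and only if the following three conditions hold.
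\begin{enumerate}
\item[(C1)] After a change of $g_0$ on an $m$-null set, $g(\cdot,z)$ is \cad\ for $m$-a.e.\ $z$, and
\[m\Big(z:\sup_{t\in[0,1]}\|g(t,z)\|>\delta\Big)<\infty\qquad\text{for all }\delta>0.\]
\item[(C2)] $I(\psi)<\infty$.
\item[(C3)] $Y$ is bounded for one, and then for every, admissible sequence $(p_j)$.
\end{enumerate}
There is a continuous version if and only if, in addition, $g(\cdot,z)$ is continuous for $m$-a.e.\ $z$. If (C1) holds but (C2) or (C3) fails, then every version of $X$ is a.s.\ unbounded on every open interval.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For Gaussian processes only (C2) remains, and it is a form of Dudley's condition. For stable processes (C2) is a form of the entropy condition of \cite{MP}.
\item The series defining $Y_t$ converges absolutely, whatever the noise. In this sense the theorem reduces the infinite variation case to the finite variation case. We do not have an integral test that is equivalent to (C3) for arbitrary kernels. For a description of the suprema of general nonnegative infinitely divisible processes by small covers, see \cite{BMM1}.
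\item Dudley-type bounds for stationary Bernoulli processes are studied in \cite{BMM2}. The difficulty here is that $Z$ is no longer stationary once we condition on $N$. Condition (C3) accounts for the exceptional times at which many jumps act together.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

We first pass to $W$ and $Z$ and obtain (C1). The sign change used below is the argument of \cite{R}.

\begin{proposition}\label{prop:sym}
Let $V$ be the space of restrictions to $\Q$ of the locally bounded, the \cad, or the continuous functions $\R\to\R^n$. Then $X\in V$ a.s.\ if and only if $W\in V$ and $Z\in V$ a.s. In that case $g(\cdot,z)\in V$ for $m$-a.e.\ $z$. If $X$ has a \cad\ version, then (C1) holds.
\end{proposition}

\begin{proof}
The set $V$ is a measurable linear subspace of $(\R^n)^\Q$. With tildes denoting independent copies, $X-\tilde X$ has the law of $\sqrt2\,W+Z+\tilde Z$. If $U,U'$ are independent and symmetric and $U+U'\in V$ a.s., then $U-U'\in V$ a.s., and so $U\in V$ a.s. This proves the ``only if'' part.

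Conversely, let $W,Z\in V$ a.s. Then $X-\tilde X\in V$ a.s., and by Fubini's theorem $X-x\in V$ a.s.\ for some deterministic $x$. In the locally bounded case $x\in V$, because all $X_t$ have the same law. In the other two cases, membership in $V$ is a statement about limits along monotone, respectively convergent, rational sequences. Along each such sequence $X-x$ has the required limit a.s., and $X$ has it in probability. Hence $x\in V$ again, and $X\in V$ a.s.

Given $N$, changing the sign of one $\eps_i$ preserves the law of $Z$. So $Z\in V$ a.s.\ implies that a.s.\ $g(\cdot,z_i)\in V$ for all $i$, that is, $g(\cdot,z)\in V$ for $m$-a.e.\ $z$.

In the \cad\ case, let $\tilde g(\cdot,z)$ be the \cad\ extension from $\Q$. By continuity in measure, $\tilde g(t,\cdot)=g(t,\cdot)$ a.e.\ for each $t$. By Fubini's theorem, for a.e.\ $z$ the two functions agree at almost every $t$. Replace $g_0(z)$ by $\lim_kk\int_0^{1/k}g(s,z)\,ds$ where this limit exists. This changes $g_0$ on a null set and turns $g(\cdot,z)$ into $\tilde g(\cdot,z)$ for a.e.\ $z$. Finally, Lemma \ref{lem:tools}(iii), applied given $N$, shows that the set in (C1) contains a.s.\ only finitely many points of $N$. Thus it has finite measure.
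\end{proof}

Since $X$ is continuous in probability, it has a \cad\ or continuous version exactly when it lies a.s.\ in the corresponding space $V$. From now on we assume (C1). The next result is a dichotomy of Belyaev's type. For continuous kernels, compare \cite{CNR}.

\begin{proposition}\label{prop:dich}
If $Z$ is bounded, then it has a \cad\ version. This version is continuous if $g(\cdot,z)$ is continuous for a.e.\ $z$.
\end{proposition}

\begin{proof}
The sets $E_k=\{z:\sup_{|t|\le k}\|g(t,z)\|>1/k\}$ increase and have finite measure, and $g$ vanishes outside their union. Let $R^k_t$ be a fixed coordinate of $\sum_{z_i\notin E_k}\eps_ig(t,z_i)$. Let $J$ range over the sets $[a,b)\cap\Q$ with rational $0\le a<b\le1$, and put
\[M_k(J)=\sup_{t\in J}R^k_t,\qquad J_0=[0,1)\cap\Q.\]
By Lemma \ref{lem:tools}(i), $M_k(J)$ is integrable. As a sequence in $k$ it is a reverse submartingale with nonnegative means, so it converges a.s.\ and in $L^1$. By Kolmogorov's zero-one law the limit is a constant $\eta(J)\ge0$, and $\E M_k(J)\ge\eta(J)$ for all $k$.

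If $|s|\le1$ and $z\notin E_{k+1}$, then $\theta_sz\notin E_k$. Invariance of $m$ and Jensen's inequality therefore give $\E M_{k+1}(J+s)\le\E M_k(J)$ whenever $J+s\subset J_0$. Hence $\eta$ is invariant under rational translations within $J_0$. Since $J_0$ is a finite union of such translates of $J$, the constant $\eta(J)=\eta$ does not depend on $J$.

For $l>k$, the process $D=R^k-R^l$ is a finite sum of \cad\ functions and is independent of $R^l$. Given $\delta>0$, let $J$ be the first set in a fixed enumeration on which $D\ge\sup_{J_0}D-\delta$. Then $M_k(J_0)\ge\sup_{J_0}D-\delta+M_l(J)$, and independence gives
\[\E M_k(J_0)\ge\E\sup_{J_0}(R^k-R^l)-\delta+\eta.\]
As $l\to\infty$, $R^l_t\to0$ in $L^2$ for each $t$. So the lower limit of the expectation on the right is at least $\E M_k(J_0)$, and $\eta=0$.

By symmetry, $\sup_{J_0}|R^k|\to0$ a.s. Thus $Z$ is on $J_0$ a uniform limit of finite sums of the functions $\pm g(\cdot,z_i)$. Stationarity extends this to every bounded interval.
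\end{proof}

Let $E'=\{z:\sup_{t\in[0,2]}\|g(t,z)\|\le1/2\}$, so that $m(E\setminus E')<\infty$. Let $Z'$ and $Y'$ be the sums defining $Z$ and $Y$, restricted to $z_i\in E'$. By Lemma \ref{lem:tools}(i),
\begin{equation}\label{eq:trunc}
Z\text{ is bounded}\iff\E\sup_T\|Z'\|<\infty,\qquad Y\text{ is bounded}\iff\E\sup_TY'<\infty.
\end{equation}

We now show that the entropy condition is necessary. Applying the Bernoulli theorem given $N$ and then integrating by convexity is the strategy of \cite{BM}. Inequality \eqref{eq:rd} is a version of the rate-distortion form of that theorem in \cite{LZ}.

\begin{proposition}\label{prop:entropy}
If $W$ and $Z$ are bounded, then $I(\psi)<\infty$.
\end{proposition}

\begin{proof}
All sums over $i$ are restricted to $z_i\in E'$. The random variable
\[b=\E\big(\sup\nolimits_T\|Z'\|\,\big|\,N\big)+\E\sup\nolimits_T\|W\|\]
is integrable. Let $\mu$ be the uniform distribution on $F=\{k/M:0\le k<M\}$, and put
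\[\varphi_j(s,t)=4^j\,\E\|W_s-W_t\|^2+\sum_i\chi\big(2^j(g(s,z_i)-g(t,z_i))\big).\]
We claim that a.s., with $C$ depending only on $n$,
\begin{equation}\label{eq:rd}
\sum_{j\ge0}2^{-j}\Big(-\log\iint e^{-\varphi_j}\,d\mu\,d\mu\Big)\le C(1+b).
\end{equation}

Fix $N$ and apply Theorem \ref{thm:BL} to each coordinate. This gives $g(t,z_i)=y_i(t)+v_i(t)$ on $F$ with $\sum_i\|v_i(t)\|\le Cb$. Add independent copies of the $n$ resulting Gaussian processes and of the $n$ coordinates of $W$. The sum has expected maximum at most $Cb$, and its pseudometric is given by
\[d(s,t)^2=\E\|W_s-W_t\|^2+\sum_i\|y_i(s)-y_i(t)\|^2.\]
Take the partitions of Theorem \ref{thm:MM} for $d$. With $\beta_j(t)=\sum_i\chi(2^jv_i(t))$ we have
\[\varphi_j(s,t)\le3\cdot4^jd(s,t)^2+3\beta_j(s)+3\beta_j(t).\]
Let $k_j(t)$ be the least $k$ with $2^j\diam A_k(t)\le2^{k/2}$. For fixed $j$, the sets $B_j(t)=A_{k_j(t)}(t)$ form a partition of $F$. Restrict the inner integral to $B_j(t)$ and use Jensen's inequality twice to get
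\[-\log\iint e^{-\varphi_j}\,d\mu\,d\mu\le\int\Big(\log\frac1{\mu(B_j(t))}+3\cdot2^{k_j(t)}+6\beta_j(t)\Big)\mu(dt).\]
Give each cell with $k_j=k$ the weight $2^{-k-1-2^k}$. These weights sum to at most one. By Gibbs' inequality, the logarithmic term therefore contributes at most $2\int2^{k_j}d\mu$. If $k_j(t)=k\ge1$, then $2^{-j}<2^{-(k-1)/2}\diam A_{k-1}(t)$. Hence
\[\sum_j2^{-j}2^{k_j(t)}\le2+4\sum_k2^{k/2}\diam A_k(t)\le2+Cb.\]
Also $\sum_j2^{-j}\beta_j(t)\le Cb$ by \eqref{eq:chi}. This proves \eqref{eq:rd}.

Since $1-e^{-x}\ge x/2$ on $[0,1]$, the Laplace functional of $N$ gives
\[\E e^{-\varphi_j(s,t)}\le\exp\big(m(E\setminus E')-\psi(2^j,s-t)/2\big).\]
Take expectations in \eqref{eq:rd} and use the convexity of $-\log$. It follows that
\[\sum_j2^{-j}\Big(-\log\iint e^{-\psi(2^j,s-t)/2}\,\mu(ds)\,\mu(dt)\Big)\]
is bounded uniformly in $M$. As $M\to\infty$, each double integral converges to the corresponding Lebesgue integral, which is at most $2\int_0^1e^{-\psi(2^j,h)/2}dh$. Fatou's lemma gives $I(\psi/2)<\infty$, and hence $I(\psi)<\infty$.
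\end{proof}

It remains to compare $Z$ with $Y$. The next lemma identifies $r$, up to a controlled error, with the distance from $g$ to a smoothed kernel. Its first inequality is a clipped chaining argument of the kind used in \cite{Os}, \cite{T} and \cite{LZ}. The second inequality will make (C3) necessary. Put $c_j(x)=x\,\id_{\{\|x\|\le2^{-j}\}}$.

\begin{lemma}\label{lem:det}
Let $y_0,y_1,\ldots$ be independent random vectors in $B=\{y\in\R^n:\|y\|\le1/2\}$, and let $\delta_j=y_{j+1}-y_j$. Define
\[\Phi(y)=\sum_{j\ge0}2^{-j}\,\E\chi(2^j(y-y_j)),\qquad q=\sum_{j\ge0}2^{-j}\,\E\chi(2^j\delta_j),\qquad a=\E y_0+\sum_{j\ge0}\E c_j(\delta_j).\]
Then, for all $y\in B$ and a universal constant $C$,
\[\|y-a\|\le18\,\Phi(y)\qquad\text{and}\qquad\Phi(y)\le8\|y-a\|+Cq.\]
\end{lemma}

\begin{proof}
Let $e_j=c_j(y-y_j)-c_{j+1}(y-y_{j+1})-c_j(\delta_j)$. This vector has norm at most $3\cdot2^{-j}$, and it vanishes if $y_j$ and $y_{j+1}$ are both within $2^{-j-1}$ of $y$. Therefore
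\[\|e_j\|\le3\cdot2^{-j}\big(4\chi(2^j(y-y_j))+\chi(2^{j+1}(y-y_{j+1}))\big).\]
Since $c_0(y-y_0)=y-y_0$, telescoping gives $\sum_j\E e_j=y-a$. The first inequality follows.

Let $\tau=\inf\{j:\|\delta_j\|>2^{-j}\}$ and $y^*=y_\tau$, where $y_\infty=\lim_jy_j$. Young's convolution inequality gives
\begin{align*}
\sum_j2^{-j}\chi(2^j(y^*-y_j))&\le\sum_{j<\tau}2^j\Big(\sum_{j\le k<\tau}\|\delta_k\|\Big)^2+2^{-\tau}\\
&\le12\sum_{k<\tau}2^k\|\delta_k\|^2+2^{-\tau}\le12\sum_k2^{-k}\chi(2^k\delta_k).
\end{align*}
For an independent copy $(\tilde y_j)$ of $(y_j)$,
\[\chi(2^j(y^*-\tilde y_j))\le2\chi(2^{j+1}(y^*-y_{j+1}))+2\chi(2^j(y_{j+1}-\tilde y_j)),\]
and $y_{j+1}-\tilde y_j$ has the law of $\delta_j$. Hence $\E\Phi(y^*)\le50q$, so $\Phi(y')\le50q$ for some $y'\in B$. By \eqref{eq:chi} and the first inequality at $y'$,
\[\Phi(y)\le2\Phi(y')+8\|y-y'\|\le8\|y-a\|+146\,\Phi(y').\qedhere\]
\end{proof}

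\begin{lemma}\label{lem:smooth}
Let $(p_j)$ be admissible and fix $j$. Let $\xi$ be a measurable real random field on $[0,2]^2$ with $\E e^{|\xi(s,s')|}\le2e^{2\psi(2^j,s-s')}$. Then
\[\E\sup_{t\in T}\int_0^1\int_0^1|\xi(t+h,t+h')|\,p_j(h)\,p_{j+1}(h')\,dh\,dh'\le4(K_j+K_{j+1}).\]
\end{lemma}

\begin{proof}
Put $\zeta(s,s')=|\xi(s,s')|-2\psi(2^j,s-s')$. By Jensen's inequality, the average of $\zeta(t+h,t+h')$ is at most
\[\log\Big(\|p_j\|_\infty\|p_{j+1}\|_\infty\iint_{[0,2]^2}e^{\zeta(s,s')}\,ds\,ds'\Big).\]
This bound does not depend on $t$, and the double integral has mean at most $8$. Finally, $\psi(2^j,h-h')\le2\psi(2^j,h)+2\psi(2^{j+1},h')$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $(p_j)$ be admissible. Then $W$ has a continuous version, and $Z$ is bounded if and only if $Y$ is bounded.
\end{proposition}

\begin{proof}
Take a measurable version of $W$. The processes $W^j_t=\int_0^1W_{t+h}\,p_j(h)\,dh$ have continuous paths, and $\E\|W^j_t-W_t\|^2\le4^{-j}K_j\to0$. Lemma \ref{lem:smooth}, applied to the coordinates of $2^j(W_{s'}-W_s)$, gives $\sum_j\E\sup_T\|W^{j+1}-W^j\|<\infty$. So $W$ has a continuous version.

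Let $E''\subset E'$ have finite measure. We restrict all sums to $z_i\in E''$ and write $Z''$ and $Y''$ for the resulting processes. No constant will depend on $E''$. For $t\in T$ and $z\in E'$, apply Lemma \ref{lem:det} with $y=g(t,z)$ and $y_j=g(t+h_j,z)$, where the $h_j$ are independent with densities $p_j$. Then $\Phi(y)=r(t,z)$, and we obtain functions $a(t,z)$ and $q(t,z)$ with
\begin{equation}\label{eq:two}
\|g-a\|\le18r,\qquad r\le8\|g-a\|+Cq.
\end{equation}
Lemma \ref{lem:smooth} applies to the field $\sum_i\chi(2^j(g(s',z_i)-g(s,z_i)))$, because $e^x-1\le2x$ on $[0,1]$. It also applies to the coordinates of $2^j\sum_i\eps_ic_j(g(s',z_i)-g(s,z_i))$, because $\cosh x-1\le x^2$ on $[-1,1]$. Moreover,
\[\E\sup_{t\in T}\Big\|\int_0^1Z''_{t+h}\,p_0(h)\,dh\Big\|\le\|p_0\|_\infty\int_0^2\E\|Z''_s\|\,ds\le2\|p_0\|_\infty\Big(\int\chi(g_0)\,dm\Big)^{1/2}.\]
Summing over $j$ with weights $2^{-j}$, we get
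\begin{equation}\label{eq:controlled}
\E\sup_{t\in T}\sum_iq(t,z_i)\le C,\qquad\E\sup_{t\in T}\Big\|\sum_i\eps_ia(t,z_i)\Big\|\le C.
\end{equation}
By \eqref{eq:two} and \eqref{eq:controlled},
\[\E\sup_T\|Z''\|\le C+18\,\E\sup_TY''.\]
For the converse, note that $\int_{E'}\|g-a\|\,dm\le18\sum_j2^{-j}K_j$ for every $t\in T$. Apply Lemma \ref{lem:tools}(ii) to the coordinates of $g-a$. Together with \eqref{eq:two} and \eqref{eq:controlled} this gives
\[\E\sup_TY''\le C+8\,\E\sup_{t\in T}\sum_i\|g(t,z_i)-a(t,z_i)\|\le C+C\,\E\sup_T\|Z''\|.\]
Now let $E''\uparrow E'$. Then $\E\sup_TY''\to\E\sup_TY'$ by monotone convergence, and $\E\sup_T\|Z''\|\to\E\sup_T\|Z'\|$ by Jensen's inequality and Fatou's lemma. The claim follows from \eqref{eq:trunc}.
\end{proof}

We can now assemble the proof. If $X$ has a \cad\ version, then (C1) holds by Proposition \ref{prop:sym}. If (C1) holds and $X$ is bounded, then $W$ and $Z$ are bounded by the same proposition. Proposition \ref{prop:entropy} then gives (C2), and Proposition \ref{prop:compare} gives (C3) for every admissible sequence.

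Conversely, assume (C1), (C2), and (C3) for one admissible sequence. By Propositions \ref{prop:compare} and \ref{prop:dich}, $W$ has a continuous version and $Z$ has a \cad\ version. By Proposition \ref{prop:sym}, $X$ has a \cad\ version. The same propositions give the statement on continuity.

Finally, under (C1) the process $X$ is, on any bounded interval, a pointwise a.s.\ convergent sum of independent processes with bounded paths. The summands are the Karhunen--Lo\`eve terms of $W$ and the integrals over $E_1$ and the sets $E_{k+1}\setminus E_k$. So boundedness on the rationals of the interval has probability $0$ or $1$. By stationarity this probability is the same for all intervals. It is $0$ if (C2) or (C3) fails, and the theorem is proved.

\section{Conditions on the Kernel Function}\label{sec:explicit}

\subsection{A Deterministic Criterion}

Under (C1), define
\[\psi^\sharp(u,h)=u^2\,\E\|W_h-W_0\|^2+\inf_{M\in\N}\Big(\log M+\int_E\sup_{0\le t\le1/M}\chi\big(u(g(t+h,z)-g(t,z))\big)\,m(dz)\Big).\]
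Clearly $\psi^\sharp\ge\psi$. In contrast to bracketing conditions (cf.\ \cite{Os}), the lag $h$ stays fixed in the supremum.

\begin{theorem}\label{thm:sharp}
Assume (C1). If $I(\psi^\sharp)<\infty$, then $X$ has a \cad\ version. In particular, suppose that
\begin{equation}\label{eq:tame}
\psi^\sharp(u,h)\le C\psi(u,h)+\Theta(u),\qquad u\ge1,\ h\in[0,1],
\end{equation}
for some $\Theta\ge0$ with $\int_1^\infty\Theta(u)u^{-2}du<\infty$. Then $X$ has a \cad\ version if and only if $I(\psi)<\infty$.
\end{theorem}

\begin{proof}
Split $[0,1]$ into $M$ equal intervals. For the $k$-th interval, let $\xi_k$ be the sum over $i$ of the suprema of $\chi(u(g(t+h,z_i)-g(t,z_i)))$ over that interval. By stationarity the $\xi_k$ have the same law, so
\[\E\max_k\xi_k\le\log\sum_k\E e^{\xi_k}\le\log M+2\,\E\xi_1.\]
Optimizing over $M$ gives
\[\E\sup_{t\in T}\sum_i\chi\big(u(g(t+h,z_i)-g(t,z_i))\big)\le2\psi^\sharp(u,h).\]
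Use the densities \eqref{eq:gibbs} with $\varphi=\psi^\sharp$. By \eqref{eq:energy}, $\E\sup_TY\le2\sum_j2^{-j}H_{\psi^\sharp}(2^j)<\infty$, and Theorem \ref{thm:main} applies. Under \eqref{eq:tame} we have $H_{\psi^\sharp}\le CH_\psi+\Theta$, which gives the second statement.
\end{proof}

\begin{example}[Harmonizable Processes]
If $g(t,(b,x))=e^{ibt}x$ with $b\in\R$ and $x\in\mathbb C$, then $\|g(t+h,z)-g(t,z)\|$ does not depend on $t$. Hence $\psi^\sharp=\psi$, and we recover the harmonizable case of \cite{MP} and \cite{T} on the line.
\end{example}

\subsection{Oscillation of the Kernel}

A \emph{gauge} is a nonincreasing function $w:[0,\infty)\to(0,1]$ with $w(v)\to0$ as $v\to\infty$ and $w(v)\ge e^{-v/2}$. For a \cad\ function $F$ on $[0,1]$, let $\|F\|_w$ be the least $U\in[\sup\|F\|,\infty]$ with the following property: for each $v\ge0$, any family of nonoverlapping intervals $[s,t]$ has at most $e^v$ members with $\|F(t)-F(s)\|>Uw(v)$. Thus $Uw(v)$ bounds all oscillations except the $e^v$ largest. For an MMA process put
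\[\Psi_L(u)=u^2\tr\Sigma+\int_{\R^d}\chi(ux)\,\nu(dx),\qquad\Psi_f(u)=\int_S\int_\R\Psi_L\big(u\|f(A,s+\cdot)\|_w\big)\,ds\,\pi(dA).\]
For either function $\Psi$, let $\Psi^\leftarrow(v)=\inf\{u>0:\Psi(u)>v\}$, with $\inf\emptyset=\infty$, and
\[J(\Psi,w)=\int_1^\infty\frac{w(v)}{\Psi^\leftarrow(v)}\,dv.\]

\begin{theorem}\label{thm:osc}
Let $w$ be a gauge.
\begin{enumerate}
\item[(i)] If every $f(A,\cdot)$ is \cad, $\Psi_f(1)<\infty$ and $J(\Psi_f,w)<\infty$, then the MMA process \eqref{eq:mma} has a \cad\ version.
\item[(ii)] Let $L$ be a real L\'evy process with triplet $(\gamma,\Sigma,\nu)$, and consider $X_t=\int f(t-s)\,dL_s$ for real $f$ with compact support. The following are equivalent.
\begin{enumerate}
\item[(a)] $J(\Psi_L,w)<\infty$.
\item[(b)] $X$ has a \cad\ version whenever $f$ is \cad\ and $\sup_s\|f(s+\cdot)\|_w<\infty$.
\item[(c)] $X$ has a continuous version whenever $\sup_s|\Delta_hf(s)|\le w(\log(1/h))$ for $0<h\le1$.
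\end{enumerate}
If (a) fails, then some $f$ as in (c) makes $X$ a.s.\ unbounded on every open interval.
\end{enumerate}
\end{theorem}

\begin{proof}
For either $\Psi$, put
\[v_\Psi(u)=\inf\{v\ge1:\Psi(uw(v))\le v\}=1+\Leb\{v\ge1:\Psi(uw(v))>v\}.\]
By Fubini's theorem, $\int_1^\infty v_\Psi(u)u^{-2}du=1+\int_1^\infty1\wedge(w(v)/\Psi^\leftarrow(v))\,dv$. Since $\Psi(0+)=0$, the ratio $w/\Psi^\leftarrow$ is bounded on $[1,\infty)$. Hence
\begin{equation}\label{eq:J}
J(\Psi,w)<\infty\iff\int_1^\infty v_\Psi(u)\,u^{-2}\,du<\infty.
\end{equation}

\emph{Part (i).} Condition (C1) follows from $\Psi_f(1)<\infty$. Let $o_M(A,s)$ be the oscillation of $f(A,\cdot)$ on $[s,s+1/M]$. For $0\le h\le1/(2M)$,
\[\psi^\sharp(u,h)\le\log(2M)+\int_S\int_\R\frac1M\sum_{k=0}^{M-1}\Psi_L\big(u\,o_M(A,s+k/M)\big)\,ds\,\pi(dA),\]
where the average over $k$ comes from the shift invariance of $ds$. Put $U=\|f(A,s+\cdot)\|_w$. At most $e^v$ of the $M$ oscillations exceed $Uw(v)$, and none exceeds $2U$. For $u\ge1$ the integral is thus at most $\Psi_f(uw(v))+4u^2e^vM^{-1}\Psi_f(1)$. With $M=\lceil u^2e^v\rceil$ we obtain
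\[H_{\psi^\sharp}(u)\le C+4\log u+2v+\Psi_f(uw(v)).\]
Letting $v\downarrow v_{\Psi_f}(u)$ gives $H_{\psi^\sharp}(u)\le C+4\log u+3v_{\Psi_f}(u)$. Now apply \eqref{eq:J} and Theorem \ref{thm:sharp}.

\emph{Part (ii), (a)$\Rightarrow$(b)$\Rightarrow$(c).} For $f$ as in (b) we have $\Psi_f\le C\Psi_L$ with $C\ge1$, so $\Psi_f^\leftarrow(v)\ge\Psi_L^\leftarrow(v/C)$. Since $w$ is nonincreasing, (a) implies $J(\Psi_f,w)<\infty$, and (i) gives (b). For $f$ as in (c), an increment larger than $w(v)$ needs an interval longer than $e^{-v}$. So $f$ is covered by (b), and continuity follows from Theorem \ref{thm:main}.

\emph{Part (ii), failure of (a).} In this step $\pi$ denotes the number $3.14\ldots$, and the $L^p$ norms are taken on $[0,1]$. By the Rudin--Shapiro construction \cite{Ru}, there are signs $\sigma_k$ such that
\[Q_l(t)=2^{-l/2}\sum_{2^l\le k<2^{l+1}}\sigma_k\sin(2\pi kt),\qquad l\ge1,\]
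satisfies $\|Q_l\|_\infty\le\sqrt2$. We claim that for $0<h\le1/2$
\begin{equation}\label{eq:RS}
c\,(1\wedge2^lh)\le\|\Delta_hQ_l\|_2\le\|\Delta_hQ_l\|_\infty\le C\,(1\wedge2^lh).
\end{equation}
The upper bound is Bernstein's inequality. For the lower bound, note that $\|\Delta_hQ_l\|_2^2=2^{-l}\sum_k2\sin^2(\pi kh)$. If $2^lh\le1/4$, use $\sin(\pi kh)\ge2kh$. Otherwise $2^ih\in(1/8,1/2]$ for some $0\le i<l$, and
\[\|\Delta_hQ_l\|_2^2\ge1-\prod_{0\le i<l}|\cos(\pi2^ih)|\ge1-\cos(\pi/8).\]

Put $w_l=w(4l)$. Let $\mathcal L$ consist of the largest elements of those sets $\{l\ge1:2^{-i-1}<w_l\le2^{-i}\}$, $i\ge0$, that are nonempty. For each $l\ge1$, the numbers $w_{l'}$ with $l'\in\mathcal L$ and $l'\ge l$ sum to at most $4w_l$, and one of them exceeds $w_l/2$. So $F=\sum_{l\in\mathcal L}w_lQ_l$ is continuous and $1$-periodic, and it vanishes at the integers. For $h=e^{-v}$, splitting the sum at $l=v/4$ gives
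\[\|\Delta_hF\|_\infty\le Cw(v)+C2^{v/4}e^{-v}\le Cw(v).\]
Hence $f=cF\id_{[0,2]}$ is as in (c) for small $c$, and it satisfies (C1).

The Littlewood--Paley inequality (see \cite{Z}, Chapter XV), \eqref{eq:RS} and orthogonality give, for $h\le1/2$,
\[\|\Delta_hF\|_4\le C\Big(\sum_{l\in\mathcal L}w_l^2\|\Delta_hQ_l\|_\infty^2\Big)^{1/2}\le C\|\Delta_hF\|_2.\]
If $2^{-l}\le h\le1/2$, then $\|\Delta_hF\|_2\ge cw_l$. By the Paley--Zygmund inequality, $|\Delta_hF|\ge cw_l$ on a subset of $[0,1]$ of measure at least $c$. By periodicity this holds for all $h\in[2^{-l},1-2^{-l}]$. For these $h$,
\[\psi(u,h)=\int_\R\Psi_L(u|\Delta_hf(s)|)\,ds\ge c\,\Psi_L(uw_l).\]
Thus $e^{-H_\psi(u)}\le2^{1-l}+\exp(-c\Psi_L(uw_l))$ for every $l\ge1$. For $4\le v<v_{\Psi_L}(u)$, the choice $l=\lfloor v/4\rfloor$ gives $H_\psi(u)\ge cv-C$. Hence $H_\psi\ge c\,v_{\Psi_L}-C$, and $I(\psi)=\infty$ by \eqref{eq:J}. By Theorem \ref{thm:main}, $X$ is a.s.\ unbounded on every open interval.
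\end{proof}

\begin{remark}\label{rem:osc}
\begin{enumerate}
\item For $\alpha$-stable noise, including Brownian motion, (a) reads $\int_1^\infty w(v)v^{-1/\alpha}dv<\infty$. Sufficient conditions in terms of a modulus of continuity were given in \cite{MR}.
\item The integral $\int_1^\infty dv/\Psi_L^\leftarrow(v)$ converges exactly when $L$ has finite variation. For any other $L$ some gauge violates (a). So the theorem contains the existence of the irregular convolutions of \cite{KMR} and quantifies it.
\item Since $\Psi_f(u)\le u^2\Psi_f(1)$ for $u\ge1$, the condition $\int_1^\infty w(v)v^{-1/2}dv<\infty$ together with $\Psi_f(1)<\infty$ suffices for every L\'evy basis. For $w(v)=e^{-v/p}$ with $p\ge2$, the quantity $\|F\|_w$ is at most the larger of $\sup\|F\|$ and the $p$-variation norm of $F$. Hence kernels of finite $p$-variation, for any finite $p$, only need the integrability condition $\Psi_f(1)<\infty$.
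\end{enumerate}
\end{remark}

\begin{corollary}\label{cor:mono}
Let $n=d=1$ and let the MMA process \eqref{eq:mma} exist. Suppose that each $f(A,\cdot)$ vanishes on $(-\infty,0)$ and is nonnegative, right-continuous and nonincreasing on $[0,\infty)$. If $\int_S\Psi_L(f(A,0))\,\pi(dA)<\infty$, then $X$ has a \cad\ version. If $\nu\ne0$ and $f(A,0)\in\{0,1\}$ for all $A$, then this condition is also necessary.
\end{corollary}

\begin{proof}
For $w(v)=e^{-v/2}$ we have $\|f(A,s+\cdot)\|_w\le2f(A,s\vee0)\id_{\{s\ge-1\}}$. Existence of $X$ implies $\int\int\Psi_L(f(A,s))\,ds\,\pi(dA)<\infty$. So $\Psi_f(1)<\infty$, and Remark \ref{rem:osc}(3) applies. In the last case, (C1) forces $\pi(A:f(A,0)=1)<\infty$.
\end{proof}

Thus a univariate supOU process with jumps is \cad\ if and only if $\pi$ is finite. A trawl process with jumps and a nonincreasing trawl function is \cad\ if and only if that function is bounded. The moment condition and the H\"older condition imposed on these two models in \cite{GKS} are not needed.

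\subsection{The Third Condition Cannot Be Dropped}

The natural guess for a stable Dudley--Fernique theorem is that a continuous kernel satisfying (C1), together with the entropy condition, gives continuous paths (compare \cite{No}). The next theorem applies to symmetric $\alpha$-stable noise for every $\alpha\in[1,2)$. It shows that the guess is wrong even when the covering numbers grow only polynomially. Category arguments were used for related purposes in \cite{BPZ} and \cite{KMR}.

\begin{theorem}\label{thm:counter}
Let $L$ be a symmetric real L\'evy process of infinite variation without Gaussian part, and let $0<\beta<1$. There is a continuous function $f$ supported in $[0,1]$, with $\int|\Delta_hf(s)|\,ds\le Ch^\beta$ for $0<h\le1$, such that $X_t=\int f(t-s)\,dL_s$ satisfies (C1) and (C2) but is a.s.\ unbounded on every open interval.
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the Banach space of continuous functions that vanish outside $[0,1]$ and have finite norm
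\[\|f\|_{\mathcal B}=\sup|f|+\sup_{0<h\le1}h^{-\beta}\int|\Delta_hf(s)|\,ds.\]
Every $f\in\mathcal B$ satisfies (C1) and $\psi(u,h)\le C+Cu^2h^\beta$. Hence $H_\psi(u)\le C+(2/\beta)\log u$, and (C2) holds. By Theorem \ref{thm:main} it suffices to find $f\in\mathcal B$ for which $X=X^f$ is not bounded. Only finitely many large jumps affect $X$ on $T$, so we may assume that $\nu$ is carried by $[-1,1]$.

Suppose that every $X^f$ is bounded. Since $X^f$ has the law of $Z$, Lemma \ref{lem:tools}(i) gives $\E\sup_T|X^f|<\infty$. Apply the Banach--Steinhaus theorem to the continuous seminorms $f\mapsto\E\max_{F}|X^f|$, with $F\subset T$ finite. It gives
\begin{equation}\label{eq:ubp}
\E\sup_T|X^f|\le C_0\|f\|_{\mathcal B},\qquad f\in\mathcal B.
\end{equation}

Fix $K\in\N$ and $\delta\in(0,1)$, and put $\ell_0=1/4$. For $k=1,\ldots,K$, let $G_k=(\ell_{k-1}/3)\mathbb Z\cap[1/8,7/8]$, and choose $\ell_k\le\ell_{k-1}/4$ so small that $8\,\#G_k\,\ell_k^{1-\beta}\le\delta/K$. Put
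\[f_k(s)=1\wedge\big(2-\operatorname{dist}(s,G_k)/\ell_k\big)^+,\qquad f=\max_{k\le K}f_k.\]
Then $\int f_k\le4\ell_k\#G_k$ and $\int|\Delta_hf_k|\le8\,\#G_k\,(h\wedge\ell_k)$. So $\int f\le\delta$ and $\|f\|_{\mathcal B}\le2$.

For any $s_1,\ldots,s_K\in[0,1/4]$ there is $t\in T$ with $f(t-s_k)=1$ for all $k$. To see this, start from the interval $J_0=[1/2,3/4]$. If $J_{k-1}\subset J_0$ has length $\ell_{k-1}$, then the middle third of $J_{k-1}-s_k$ meets $G_k$. So $f_k(\cdot-s_k)=1$ on a subinterval $J_k\subset J_{k-1}$ of length $\ell_k$. Any rational $t\in J_K$ will do.

Fix $x_0\in(0,1)$ and put $m_1=\int_{(x_0,1]}x\,\nu(dx)$. Let $(s_k,x_k)$, $k\le\kappa$, be the times and sizes of the jumps of $L$ in $[0,1/4]\times(x_0,1]$. The process $X^f_t-\sum_kx_kf(t-s_k)$ is independent of these jumps, and its mean is at least $-\delta m_1$ at every $t$. Choose $t$ as above, as a function of these jumps, if $\kappa\le K$, and put $t=0$ otherwise. Then \eqref{eq:ubp} gives
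\[2C_0\ge\E\Big(\id_{\{\kappa\le K\}}\sum_kx_k\Big)-\delta m_1.\]
Letting $\delta\to0$ and $K\to\infty$ yields $2C_0\ge m_1/4$. This is impossible, since $m_1\to\infty$ as $x_0\to0$.
\end{proof}

\section{Application to SupOU Processes}\label{sec:supOU}

Let $S=M_k^-$ and consider the kernels
\begin{equation}\label{eq:supOU}
f(A,s)=B_1(A)\,e^{As}B_2(A)\,\id_{[0,\infty)}(s)
\end{equation}
with measurable $B_1(A)\in M_{n,k}$ and $B_2(A)\in M_{k,d}$. These describe superpositions of CARMA processes. The supOU processes of \cite{BNS} correspond to $n=k=d$ and $B_1=B_2=I_d$. Such kernels can oscillate arbitrarily fast. Nevertheless the size of their increments is almost monotone in time, as the following inequality of Tur\'an's type shows.

\begin{lemma}\label{lem:turan}
Let $A\in M_k^-$, $B\in M_{n,k}$, $y\in\R^k$ and $0<b\le\infty$. Put $D(s)=\|Be^{As}y\|$ and $D^*(s)=\sup_{s\le s'<b}D(s')$. Then
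\[\int_0^b\chi(D^*(s))\,ds\le k^24^k\int_0^b\chi(D(s))\,ds.\]
\end{lemma}

\begin{proof}
For $\delta>0$ the eigenvalues of $e^{A\delta}$ lie in the unit disk. By the Cayley--Hamilton theorem, $e^{kA\delta}=\sum_{i=1}^ka_ie^{(k-i)A\delta}$ with $\sum_i|a_i|\le2^k$. Hence
\[D(s)\le2^k\max_{1\le i\le k}D(s-i\delta)\qquad\text{for }0<\delta<s/k.\]
Fix $x>0$ and let $G=\{s\in[0,b):2^kD(s)>x\}$. If $s<b$ and $D(s)>x$, then $(0,s/k)$ is covered by the $k$ sets $\{\delta:s-i\delta\in G\}$. So $s\le k^2\Leb(G)$. It follows that $\Leb(D^*>x)\le k^2\Leb(2^kD>x)$ on $[0,b)$. Integrate against $2x\,dx$ over $(0,1)$ and use \eqref{eq:chi}.
\end{proof}

\begin{theorem}\label{thm:supOU}
Let the MMA process $X$ with kernel \eqref{eq:supOU} exist. Put $\kappa(A,x)=\sup_s\|f(A,s)x\|$ and assume that
\begin{equation}\label{eq:Q}
Q:=\int_{M_k^-}\int_{\R^d}\big(1\wedge\kappa(A,x)^2\big)\,\nu(dx)\,\pi(dA)<\infty.
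\end{equation}
Then $X$ has a \cad\ version if and only if $I(\psi)<\infty$, with $\psi$ given by \eqref{eq:psimma}. Otherwise $X$ is a.s.\ unbounded on every open interval.
\end{theorem}

\begin{proof}
Lemma \ref{lem:turan} gives
\[\int_E\chi\Big(\sup_{t\in[0,1]}\|g(t,z)\|\Big)\,m(dz)\le k^24^k\int_E\chi(g_0)\,dm+Q<\infty,\]
so (C1) holds. To verify \eqref{eq:tame}, fix $A$, $x$, $h$ and $u\ge1$, and let
\[D(s)=u\,\|(f(A,s+h)-f(A,s))x\|.\]
This function vanishes for $s<-h$. On each of $[-h,0)$ and $[0,\infty)$ it has, up to a shift, the form in Lemma \ref{lem:turan}. Define $D^*$ separately on these two intervals, and as $0$ elsewhere. Then $\sup_{0\le t\le1/M}D(s+t)\le D^*(s)$, unless $s$ lies in $[-h-1/M,-h)\cup[-1/M,0)$. For those $s$ we use $D\le2u\kappa(A,x)$. Hence
\[\int_\R\sup_{0\le t\le1/M}\chi(D(s+t))\,ds\le k^24^k\int_\R\chi(D(s))\,ds+\frac{8u^2}{M}\big(1\wedge\kappa(A,x)^2\big).\]
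Integrate over $(A,x)$ and take $M=\lceil u^2\rceil$. This gives
\[\psi^\sharp(u,h)\le k^24^k\,\psi(u,h)+\log(2u^2)+8Q.\]
Theorems \ref{thm:sharp} and \ref{thm:main} finish the proof.
\end{proof}

\begin{remark}
Condition \eqref{eq:Q} holds whenever $\pi$ is finite and $f$ is bounded. If $\nu$ is stable, it is necessary for \cad\ paths. Indeed, by homogeneity $Q$ is then a constant multiple of $(\pi\times\nu)(\kappa>1)$, which is finite under (C1). So for stable noise the theorem covers every kernel \eqref{eq:supOU} and every $\pi$.
\end{remark}

For the rest of the paper $X$ is a supOU process as in \cite{MS}. That is, $\pi$ is a probability measure on $M_d^-$, $\int_{\|x\|>1}\log\|x\|\,\nu(dx)<\infty$, and there are a constant $\kappa_0$ and a measurable function $\rho>0$ with
\begin{equation}\label{eq:standing}
\|e^{As}\|\le\kappa_0e^{-\rho(A)s}\ \text{ for all }s\ge0\text{ and $\pi$-a.e.\ }A,\qquad\int_{M_d^-}\frac{\pi(dA)}{\rho(A)}<\infty.
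\end{equation}
Then $X$ exists by \cite{BNS}, Theorem 3.1, and \eqref{eq:Q} holds.

\begin{corollary}\label{cor:real}
If $\pi$-a.e.\ $A$ has only real eigenvalues, then $X$ has a \cad\ version.
\end{corollary}

\begin{proof}
The derivative of each entry of $e^{As}$ is an exponential polynomial of order at most $d$ with real exponents. It either vanishes identically or has at most $d-1$ zeros. So for $w(v)=e^{-v/2}$ we have $\|f(A,s+\cdot)\|_w\le Ce^{-\rho(A)(s\vee0)}\id_{\{s\ge-1\}}$. Therefore
\[\Psi_f(1)\le C\Psi_L(1)+C\int_{M_d^-}\frac{\pi(dA)}{\rho(A)}\int_0^1\Psi_L(u)\,\frac{du}{u}<\infty,\]
and Remark \ref{rem:osc}(3) applies.
\end{proof}

With complex eigenvalues the entropy condition can fail.

\begin{example}[Random Frequencies]\label{ex:rot}
Identify $\R^2$ with $\mathbb C$, and let $A$ be multiplication by $-1+ib$. Let $b$ be random with $P(b>y)=(\log y)^{-\beta}$ for $y\ge e$, where $\beta>0$. Then $\|e^{As}\|=e^{-s}$. Let $\Sigma=0$ and let $\nu\neq0$ be $\alpha$-stable. By \eqref{eq:psimma},
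\[\psi(u,h)=cu^\alpha\Big(1-e^{-\alpha h}+\E\big|e^{(-1+ib)h}-1\big|^\alpha\Big).\]
For small $h$ the expectation is at most $Ch^{\alpha/2}+CP(b>h^{-1/2})$. It is at least $P(\cos(bh)\le0)\ge\frac12P(b>2/h)$, because $b$ has a decreasing density. So $\psi(u,h)$ is of the exact order $u^\alpha(1+\log(1/h))^{-\beta}$ for $0<h\le1$. Substitute $h=e^{-v}$ and split the integral at $v=u^{\alpha/(1+\beta)}$. This shows that $H_\psi(u)$ is of the exact order $u^{\alpha/(1+\beta)}$ as $u\to\infty$.

Hence $X$ has a \cad\ version if $\alpha<1+\beta$, and it is a.s.\ unbounded on every open interval if $\alpha\ge1+\beta$.
\end{example}

\section{Functional Regular Variation and Point Process Convergence}\label{sec:rv}

We return to extremes. A \cad\ process on $[0,1]$ is \emph{regularly varying in $\D$} with norming sequence $(a_n)$ and limit measure $\mu\ne0$ if $nP(a_n^{-1}X\in B)\to\mu(B)<\infty$ for all $\mu$-continuity sets $B$ that are bounded away from the zero function. The topology is $J_1$; see \cite{HL} for details. Regular variation of $\nu$ is defined in the same way, with $n\nu(a_n\,\cdot)$ on $\R^d$. Our results replace the sample path hypotheses in the supOU theorem of \cite{MS} by one condition that is necessary and sufficient.

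\begin{theorem}
Let $X$ be a supOU process satisfying \eqref{eq:standing}, and let $\nu$ be regularly varying with index $\alpha>0$ and norming sequence $(a_n)$. Then $(X_t)_{t\in[0,1]}$ has a version that is regularly varying in $\D$ if and only if $I(\psi)<\infty$. In that case the norming sequence is $(a_n)$. Moreover, for independent copies $X^i$ of this version, the point processes $\sum_{i\le n}\delta_{a_n^{-1}X^i}$ converge in distribution to a Poisson random measure whose mean measure is the limit measure of $X$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{thm:supOU}. Let $X^{(2)}$ be the supOU process generated by $(0,0,\nu|_{\{\|x\|>1\}},\pi)$. Under the present assumptions, Theorem 5.5 and Corollary 5.6 of \cite{MS} state that $X$ is regularly varying in $\D$ with norming sequence $(a_n)$, provided that $X$ and $X^{(2)}$ have \cad\ paths. The function \eqref{eq:psimma} of $X^{(2)}$ is at most $\psi$. So if $I(\psi)<\infty$, both processes have \cad\ versions by Theorem \ref{thm:supOU}. The point process convergence is equivalent to regular variation in $\D$ by \cite{MS}, Theorem 6.1.
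\end{proof}

By Corollary \ref{cor:real}, the condition always holds when the eigenvalues are real, and in particular for $d=1$. Example \ref{ex:rot} shows that it can fail for $d=2$, although the noise is stable and all components decay at the same exponential rate.

\end{document}
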